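\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\ph}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\Ls}{L^2_{\rm sym}(\R^{3N})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Multivariate Central Limit Theorem \\ for Mean Field Bosons}
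\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buchholz, Saffirio and Schlein showed that, along the mean field evolution of $N$ initially independent bosons, the fluctuations of $k$ one-particle observables are described by a complex Gaussian, up to an error of order $e^{K|t|} N^{-1/2}$. We give an elementary proof of their theorem, for the same class of singular potentials and under weaker regularity assumptions. We make no approximation of the many body wave function. Instead, we transport the observables back to time zero with the linearized Hartree equation, and apply there the central limit theorem for independent particles. The argument takes place in the $N$-particle space and rests on a single Cauchy-Schwarz estimate for bounded two-particle operators.
\end{abstract}

\section{Introduction}

A state of $N$ bosons in $\R^3$ is a unit vector in $\Ls$, the space of square integrable functions that are invariant under permutations of the particles. This paper concerns the statistics of one-particle observables in a state which starts as a product and evolves under a weak pair interaction.

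\medskip

{\it Mean field dynamics.} The Hamiltonian is
\[ H_N = \sum_{j=1}^N -\Delta_{x_j} + \frac1N \sum_{i<j} V(x_i - x_j) \, , \]
where the real and even potential $V$ satisfies, for some $D>0$,
\begin{equation}\label{eq:V} V^2 \leq D (1-\Delta) \, . \end{equation}
By Hardy's inequality, Coulomb potentials of either sign are admissible. Given a normalized $\ph \in H^1(\R^3)$, let $\psi_{N,t} = e^{-iH_N t} \ph^{\otimes N}$, and let $\ph_t$ solve the Hartree equation
\begin{equation}\label{eq:hartree}
i\partial_t \ph_t = h_t \ph_t \, , \qquad h_t = -\Delta + \Phi_t \, , \qquad \Phi_t = V * |\ph_t|^2 \, , \qquad \ph_0 = \ph \, .
\end{equation}
As $N \to \infty$, all but a vanishing fraction of the particles in $\psi_{N,t}$ occupy the orbital $\ph_t$. Results of this type have been obtained from the BBGKY hierarchy \cite{Sp,EY}, with coherent states \cite{H,GV,RS}, and by counting the particles outside $\ph_t$ \cite{P,KP}.

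\medskip

{\it Fluctuations.} For an operator $O$ on $L^2(\R^3)$, let $O^{(i)}$ denote its action on the $i$-th particle, and set $d\Gamma(O) = \sum_{i=1}^N O^{(i)}$. The fluctuations of bounded self-adjoint operators $O_1, \dots, O_k$ are measured by
\[ \cO_{j,t} = \frac{1}{\sqrt N} \, d\Gamma (\wt O_{j,t}) \, , \qquad \wt O_{j,t} = O_j - \langle \ph_t, O_j \ph_t \rangle \, . \]
Ben Arous, Kirkpatrick and Schlein \cite{BKS} proved that each $\cO_{j,t}$ is asymptotically Gaussian. Buchholz, Saffirio and Schlein \cite{BSS} then treated several observables, which need not commute, and found the rate of convergence. It is their theorem that we reprove here.

The limiting covariance is determined by the real-linear equation
\begin{equation}\label{eq:lin}
\partial_s u_s = -i h_s u_s + m_s(u_s) \, \ph_s \, , \qquad m_s(u) = 2 \, V * \Im (\ol{\ph}_s u) \, ,
\end{equation}
which says that $iu_s$ solves the linearization of (\ref{eq:hartree}) around $\ph_s$. Let $g_{j,t}$ be the value at $s=0$ of the solution with $u_t = O_j \ph_t$ (see Lemma \ref{lem:lin}). We define the complex symmetric $k \times k$ matrix $\Sigma(t)$ by
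\begin{equation}\label{eq:Sigma}
\Sigma_{ij}(t) = \Sigma_{ji}(t) = \langle g_{i,t}, g_{j,t} \rangle - \langle g_{i,t}, \ph \rangle \langle \ph, g_{j,t} \rangle \qquad \text{for } i \leq j \, .
\end{equation}

\medskip

{\it Multivariate central limit theorem.} We write $\E_\psi A = \langle \psi, A \psi \rangle$, and normalize the Fourier transform by $f(x) = \int d\tau \, \widehat f(\tau) e^{i\tau x}$.

\begin{thm}\label{thm:main}
Assume (\ref{eq:V}), and let $\ph \in H^1(\R^3)$ with $\|\ph\|=1$. Let $O_1, \dots, O_k$ be bounded self-adjoint operators on $L^2(\R^3)$ which are also bounded on $H^1(\R^3)$. Then $\Re \Sigma(t) \geq 0$, and there are $C,K>0$ such that, for all $N$, all $t \in \R$ and all $\tau \in \R^k$,
\begin{equation}\label{eq:char}
\Big| \E_{\psi_{N,t}} \, e^{i\tau_1 \cO_{1,t}} \cdots e^{i\tau_k \cO_{k,t}} - e^{-\frac12 \sum_{i,j} \Sigma_{ij}(t) \tau_i \tau_j} \Big| \leq \frac{C e^{K|t|}}{\sqrt N} \, \big( |\tau| + |\tau|^3 \big) \, .
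\end{equation}
If moreover $\Re \Sigma(t) > 0$, then, for all $f_1, \dots, f_k$ with $\widehat f_j \in L^1(\R, (1+|\tau|^3) d\tau)$,
\begin{equation}\label{eq:main}
\begin{split}
\bigg| \E_{\psi_{N,t}} \, f_1(\cO_{1,t}) \cdots f_k(\cO_{k,t}) - \int_{\R^k} dx \, f_1(x_1) & \cdots f_k(x_k) \, \frac{e^{-\frac12 \sum_{i,j} \Sigma^{-1}_{ij}(t) x_i x_j}}{\sqrt{(2\pi)^k \det \Sigma(t)}} \bigg| \\
& \leq \frac{C e^{K|t|}}{\sqrt N} \prod_{j=1}^k \int d\tau \, |\widehat f_j(\tau)| \, (1+|\tau|^3) \, .
\end{split}
\end{equation}
\end{thm}

{\it Remarks:}
\begin{itemize}
\item[i)] Theorem \ref{thm:main} contains \cite[Theorem 1.1]{BSS}. There it is assumed in addition that $\ph \in H^2$ and that the $O_j$ are bounded on $H^2$, and the weight in (\ref{eq:main}) is $1 + |\tau|^5 + N^{-1} \tau^8 + N^{-2} \tau^{10}$.
\item[ii)] In \cite{BSS} the vectors $g_{j,t}$ are written as $U(t;0) O_j \ph_t + \ol{V(t;0) O_j \ph_t}$, in terms of the blocks of a Bogoliubov transformation. We check in Appendix \ref{app} that the two definitions agree. Descriptions of the variance through an equation like (\ref{eq:lin}) already appear in \cite{KRS,R2}.
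\item[iii)] The square root in (\ref{eq:main}) is the continuous branch on $\{ \Re \Sigma > 0 \}$ which is positive for real $\Sigma$.
\end{itemize}

For $k=1$, the bound (\ref{eq:char}) improves the rates $N^{-1/12}$ (for intervals) and $N^{-1/18}$ (for half-lines) obtained in \cite{BSS} for the convergence of probabilities.

\begin{cor}[Berry-Esseen type bound]
In the setting of Theorem \ref{thm:main}, let $k=1$ and $\sigma_t = \Sigma(t)^{1/2} > 0$. If $\zeta$ is a standard Gaussian variable, then
\[ \sup_{x \in \R} \big| \P_{\psi_{N,t}} (\cO_{1,t} \leq x) - \P (\sigma_t \zeta \leq x) \big| \leq C \big( e^{K|t|} + \sigma_t^{-1} \big) N^{-1/8} \, . \]
\end{cor}

\begin{proof}
By Esseen's smoothing inequality \cite[Section XVI.3]{F} and (\ref{eq:char}), the supremum is bounded, for every $T \geq 1$, by
\[ \frac1\pi \int_{-T}^T \frac{d\tau}{|\tau|} \, \Big| \E_{\psi_{N,t}} e^{i\tau \cO_{1,t}} - e^{-\sigma_t^2 \tau^2/2} \Big| + \frac{C}{\sigma_t T} \leq \frac{C e^{K|t|} \, T^3}{\sqrt N} + \frac{C}{\sigma_t T} \, . \]
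Take $T = N^{1/8}$.
\end{proof}

{\it Earlier proofs.} The proof in \cite{BSS} writes $\ph^{\otimes N}$ as the projection of a coherent state, and compares the fluctuation dynamics on Fock space with a quadratic one. It needs bounds on high moments of the number of particles, a bound on the square of the kinetic energy, and an analysis of the projection. A shorter route, taken in \cite{RaS} for ground states and in \cite{R1,R2} for the dynamics with other scalings or initial data, starts from a norm approximation of the wave function, and applies to all bounded observables. Much of the work then lies in the norm approximation, which for factorized data in the mean field regime is the subject of \cite{LNS,MPP}. A comparison with a quadratic dynamics is also the basis of the multivariate theorem of Lemm and Rademacher \cite{LR}, used recently in \cite{Bh}.

\medskip

{\it The present approach.} Let $\cN_t$ count the particles outside $\ph_t$. We show that
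\begin{equation}\label{eq:idea}
\pm \Big( e^{iH_N t} \, \cO_{j,t} \, e^{-iH_N t} - \frac{1}{\sqrt N} \, d\Gamma(G_j) \Big) \leq \frac{C e^{K|t|}}{\sqrt N} \, (\cN_0 + 1)
\end{equation}
for a one-particle operator $G_j$ of rank at most two, built from $g_{j,t}$ and $\ph$. By Duhamel's formula, this reduces the theorem to the case of independent particles, where a Taylor expansion suffices. Since we use (\ref{eq:idea}) only as a bound on quadratic forms, only the first moment of $\cN_t$ has to be controlled, and this control is a special case of the computation that gives (\ref{eq:idea}). We therefore need no quadratic dynamics, no norm approximation, no higher moments and no many body kinetic energy estimates. Fock space appears only in the appendix, to translate the notation of \cite{BSS}.

The ingredients have well-known precedents. The idea of propagating fluctuations with the linearized mean field flow goes back to Hepp and Lieb \cite{HL} for quantum spin and laser models, and to Braun and Hepp \cite{BH} for classical particles. The Heisenberg evolution of $d\Gamma(O)$ was studied by Golse and Paul \cite{GP}. Lemma \ref{lem:W} is the estimate behind the counting method of Pickl \cite{P} and Knowles and Pickl \cite{KP}, stated for a general two-particle operator. The bound (\ref{eq:number}) is due to these authors; see \cite{BG} for a version in the Heisenberg picture. A Duhamel expansion of the product of exponentials is also used in \cite{BSS}, and the central limit theorem for independent quantum systems is classical \cite{CH,JPP}. What we add is the observation that the counting estimate also yields (\ref{eq:idea}), for all potentials satisfying (\ref{eq:V}), and that (\ref{eq:idea}) is enough for the full theorem.

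\medskip

Section \ref{sec:lin} deals with the one-particle equation (\ref{eq:lin}). Section \ref{sec:est} contains the many body estimates leading to (\ref{eq:idea}). Theorem \ref{thm:main} is deduced from them in Section \ref{sec:proof}.

\section{Linearized Hartree dynamics}\label{sec:lin}

Inner products are antilinear in the first argument, and $\| f \|_{H^1}^2 = \langle f, (1-\Delta) f \rangle$. The constants $C,K$ may change from line to line. They depend only on $D$, $\|\ph\|_{H^1}$, $k$ and the norms of the $O_j$ on $L^2$ and $H^1$. We set
\[ p_s = |\ph_s \rangle \langle \ph_s| \, , \qquad q_s = 1 - p_s \, , \qquad \cX = C(\R, H^1(\R^3)) \cap C^1(\R, H^{-1}(\R^3)) \, . \]

By translation invariance, (\ref{eq:V}) gives $\| V(\cdot - y) f \| \leq \sqrt D \, \| f \|_{H^1}$ for all $y \in \R^3$. It follows that, as an operator on $L^2(\R^6)$,
\begin{equation}\label{eq:rank}
\big\| V(x_1 - x_2) \, (|f\rangle \langle g|)^{(1)} \big\| \leq \sqrt D \, \| f \|_{H^1} \| g \| \, ,
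\end{equation}
and, by Cauchy-Schwarz and $\nabla (fg) = f \nabla g + g \nabla f$, that
\begin{equation}\label{eq:conv}
\| V * (fg) \|_\infty + \| \nabla (V * (fg)) \|_\infty \leq C \| f \|_{H^1} \| g \|_{H^1} \, .
\end{equation}

We take for granted the standard well-posedness of the two evolutions. By the Kato-Rellich theorem, $H_N$ is self-adjoint and bounded below, with form domain $H^1 \cap \Ls$. The Hartree equation has a unique solution in $\cX$, and it satisfies $\| \ph_s \| = 1$ and $\sup_s \| \ph_s \|_{H^1} \leq C$. Indeed, the nonlinearity is locally Lipschitz on $H^1$ by (\ref{eq:conv}), and the conserved mass and energy control the $H^1$ norm; see \cite[Chapter 3]{Ca}.

\begin{lem}\label{lem:lin}
For $t \in \R$ and $f \in H^1(\R^3)$, equation (\ref{eq:lin}) has a unique solution $u \in \cX$ with $u_t = f$, and $\| u_s \|_{H^1} \leq e^{K|t-s|} \| f \|_{H^1}$. If $\langle \ph_t, f \rangle$ is real, then $w_s = q_s u_s$ defines a solution in $\cX$ of
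\begin{equation}\label{eq:w}
\partial_s w_s = -i h_s w_s + q_s \, m_s(w_s) \, \ph_s \, .
\end{equation}
\end{lem}

\begin{proof}
By (\ref{eq:conv}), the real-linear maps $u \mapsto -i\Phi_s u + m_s(u) \ph_s$ are bounded on $H^1$ uniformly in $s$, and depend continuously on $s$. The Dyson series around $e^{is\Delta}$, which is an isometry of $H^1$, gives the first claim. Next, $\partial_s \langle \ph_s, u_s \rangle = \langle \ph_s, m_s(u_s) \ph_s \rangle$ is real. So if $\langle \ph_s, u_s \rangle$ is real at $s=t$, it is real for all $s$, and then $m_s(w_s) = m_s(u_s)$. Differentiating $w_s = u_s - \langle \ph_s, u_s \rangle \ph_s$ gives (\ref{eq:w}).
\end{proof}

\section{Preliminary estimates}\label{sec:est}

Let $\cN_s = d\Gamma(q_s)$. For $\psi \in \Ls$, we define the norm $\| \psi \|_s$ by
\begin{equation}\label{eq:norm}
\| \psi \|_s^2 = \langle \psi, (\cN_s + 1) \psi \rangle = \| \psi \|^2 + N \| q_s^{(1)} \psi \|^2 \, .
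\end{equation}
A sum $N^{-1} \sum_{i<j} W^{(ij)}$ of two-particle operators is in general of order $N$. The next lemma shows that it is of order $\cN_s + 1$ if $W$, applied to $\ph_s \otimes \ph_s$, moves both particles out of $\ph_s$.

\begin{lem}\label{lem:W}
Let $W$ be a bounded self-adjoint operator on $L^2(\R^6)$ which commutes with the exchange of the two particles and satisfies $p_s^{(2)} W (\ph_s \otimes \ph_s) = 0$. Then, for all $\psi \in \Ls$,
\[ \Big| \frac1N \sum_{i<j} \langle \psi, W^{(ij)} \psi \rangle \Big| \leq 2 \, \| W \| \, \| \psi \|_s^2 \, . \]
\end{lem}

\begin{proof}
We may assume $N \geq 2$ and $\| \psi \| = 1$. We drop the index $s$, and set $n = N \| q^{(1)} \psi \|^2$, $P = p \otimes p$ and $Z = WP$. By assumption, $Z = q^{(2)} Z = q^{(1)} Z$. In particular $PWP = 0$, so that
\[ W = (1-P) W (1-P) + Z + Z^* . \]
Since $1 - P \leq q^{(1)} + q^{(2)}$ and $\psi$ is symmetric, the quantity to be estimated is
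\begin{equation}\label{eq:W1}
\frac{N-1}{2} \, \big| \langle \psi, W^{(12)} \psi \rangle \big| \leq \| W \| \, n + \Big| \Big\langle q^{(1)} \psi, \sum_{j=2}^N Z^{(1j)} \psi \Big\rangle \Big| \, .
\end{equation}
For distinct $i,j \geq 2$, the projection $q^{(j)}$ commutes with $Z^{(1i)}$, and hence
\[ \big| \langle Z^{(1i)} \psi, Z^{(1j)} \psi \rangle \big| = \big| \langle Z^{(1i)} q^{(j)} \psi, Z^{(1j)} q^{(i)} \psi \rangle \big| \leq \| W \|^2 \, \frac nN \, . \]
Adding the diagonal terms, we get $\| \sum_{j \geq 2} Z^{(1j)} \psi \|^2 \leq N \| W \|^2 (n+1)$. The last term in (\ref{eq:W1}) is therefore at most $\| W \| \sqrt{n(n+1)}$.
\end{proof}

Equation (\ref{eq:w}) is exactly what is needed to apply this lemma to a Heisenberg derivative.

\begin{prop}\label{prop:der}
Let $w \in \cX$ solve (\ref{eq:w}), with $\langle \ph_s, w_s \rangle$ real for all $s$, and set
\[ A_s = |w_s \rangle \langle \ph_s| + |\ph_s \rangle \langle w_s| \, . \]
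Then, for $\psi \in H^1 \cap \Ls$ and $\psi_s = e^{-iH_N s} \psi$,
\[ \Big| \frac{d}{ds} \langle \psi_s, d\Gamma(A_s) \psi_s \rangle \Big| \leq C \, \| w_s \|_{H^1} \, \| \psi_s \|_s^2 \, . \]
\end{prop}

\begin{proof}
The vector $\psi_s$ is continuous in $H^1$ and differentiable in $H^{-1}$. The operator $d\Gamma(A_s)$ is norm continuous on $H^1$, and differentiable as an operator from $H^1$ to $H^{-1}$. So the product rule applies, with commutators read as quadratic forms on $H^1$.

We drop the index $s$ on one-particle quantities, and write $m$ for multiplication by the real function $m_s(w_s)$. By (\ref{eq:hartree}) and (\ref{eq:w}),
\[ B := \partial_s A + i [-\Delta, A] = q m p + p m q - i [\Phi, A] \, . \]
Hence the derivative in question is the expectation in $\psi_s$ of
\begin{equation}\label{eq:heis}
d\Gamma(B) + \frac iN \sum_{j<\ell} \big[ V(x_j - x_\ell), A^{(j)} + A^{(\ell)} \big] = \frac1N \, d\Gamma(B) + \frac1N \sum_{j<\ell} W^{(j\ell)} \, ,
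\end{equation}
where
\[ W = B^{(1)} + B^{(2)} + i \big[ V(x_1 - x_2), A^{(1)} \big] + i \big[ V(x_1 - x_2), A^{(2)} \big] \, . \]
By (\ref{eq:rank}) and (\ref{eq:conv}), the operators $B$ and $W$ are bounded and self-adjoint, with norms at most $C \| w \|_{H^1}$. Since $\| N^{-1} d\Gamma(B) \| \leq \| B \|$, the proposition follows from (\ref{eq:heis}) and Lemma \ref{lem:W} once we check that $p^{(2)} W (\ph \otimes \ph) = 0$.

The vector $A\ph$ differs from $w$ by a real multiple of $\ph$. So, for a real function $F$ with $F\ph \in L^2$,
\[ \langle \ph, i [F, A] \ph \rangle = -2 \int dy \, F(y) \Im \big( \ol\ph(y) w(y) \big) \, . \]
For $F = V(x_1 - \cdot)$ this equals $-m(x_1)$. For $F = \Phi$ it equals $-\langle \ph, m \ph \rangle$, because $V$ is even; thus $\langle \ph, B \ph \rangle = \langle \ph, m \ph \rangle$. We now integrate $W (\ph \otimes \ph)$ against $\ol\ph(x_2)$. The four terms of $W$ give
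\[ B\ph + \langle \ph, B \ph \rangle \ph + i [\Phi, A] \ph - m \ph = q m \ph + p m \ph - m \ph = 0 \, . \qedhere \]
\end{proof}

We apply Proposition \ref{prop:der} twice, first to $\ph_s$ itself and then to the solution that ends at $q_t O_j \ph_t$. For fixed $t$, let
\[ X_j = e^{iH_N t} \, \cO_{j,t} \, e^{-iH_N t} , \qquad Y_j = \frac{1}{\sqrt N} \, d\Gamma(G_j) \, , \qquad G_j = |q_0 g_{j,t} \rangle \langle \ph| + |\ph \rangle \langle q_0 g_{j,t}| \, . \]

\begin{prop}\label{prop:XY}
For all $s,t \in \R$ and $\psi, \xi, \eta \in \Ls$,
\begin{align}
\| e^{-iH_N (t-s)} \psi \|_t &\leq e^{K|t-s|} \, \| \psi \|_s \, , \label{eq:number} \\
\big| \langle \xi, (X_j - Y_j) \eta \rangle \big| &\leq \frac{C e^{K|t|}}{\sqrt N} \, \| \xi \|_0 \, \| \eta \|_0 \, . \label{eq:XY}
\end{align}
\end{prop}

\begin{proof}
All operators involved are bounded, so it is enough to consider vectors in $H^1$. Since $m_s(\ph_s) = 0$, the function $w_s = \ph_s$ solves (\ref{eq:w}). For this choice $d\Gamma(A_s) = 2(N - \cN_s)$, and Proposition \ref{prop:der} gives $\big| \frac{d}{ds} \| \psi_s \|_s^2 \big| \leq C \| \psi_s \|_s^2$. Gronwall's lemma yields (\ref{eq:number}).

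Now let $w$ be the solution of (\ref{eq:w}) provided by Lemma \ref{lem:lin} for $f = O_j \ph_t$. Then $\langle \ph_s, w_s \rangle = 0$, $\| w_s \|_{H^1} \leq C e^{K|t-s|}$, and
\[ A_0 = G_j \, , \qquad A_t = q_t O_j p_t + p_t O_j q_t = \wt O_{j,t} - q_t \wt O_{j,t} q_t \, . \]
Since $\pm d\Gamma(q_t \wt O_{j,t} q_t) \leq 2 \| O_j \| \, \cN_t$, Proposition \ref{prop:der} and (\ref{eq:number}) give
\[ \sqrt N \, \big| \langle \psi, (X_j - Y_j) \psi \rangle \big| \leq C \| \psi_t \|_t^2 + C \, \Big| \int_0^t ds \, \| w_s \|_{H^1} \| \psi_s \|_s^2 \Big| \leq C e^{K|t|} \| \psi \|_0^2 \, . \]
This is (\ref{eq:idea}). It bounds the norm of the self-adjoint operator $(\cN_0+1)^{-1/2} (X_j - Y_j) (\cN_0+1)^{-1/2}$, which proves (\ref{eq:XY}).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $t \in \R$ and $\tau \in \R^k$, and set
\[ Q = \sum_{i,j=1}^k \Sigma_{ij}(t) \tau_i \tau_j \, , \qquad b = \sum_{j=1}^k |\tau_j| \, \| G_j \| \, . \]
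By Lemma \ref{lem:lin}, $b \leq C e^{K|t|} |\tau|$.

\medskip

{\it Step 1: reduction to independent particles.} The expectation in (\ref{eq:char}) equals that of $e^{i\tau_1 X_1} \cdots e^{i\tau_k X_k}$ in the state $\ph^{\otimes N}$. We replace $X_\ell$ by $Y_\ell$, one factor at a time. Duhamel's formula gives
\begin{equation}\label{eq:duh}
\E_{\ph^{\otimes N}} \big( e^{i\tau_1 X_1} \cdots e^{i\tau_k X_k} - e^{i\tau_1 Y_1} \cdots e^{i\tau_k Y_k} \big) = i \sum_{\ell=1}^k \int_0^{\tau_\ell} dr \, \langle \xi_{\ell,r}, (X_\ell - Y_\ell) \, \eta_{\ell,r} \rangle \, ,
\end{equation}
with
\begin{align*}
\xi_{\ell,r} &= e^{-irX_\ell} e^{-i\tau_{\ell-1} X_{\ell-1}} \cdots e^{-i\tau_1 X_1} \ph^{\otimes N} = e^{iH_N t} \, S^{\otimes N} e^{-iH_N t} \ph^{\otimes N} , \\
\eta_{\ell,r} &= e^{i(\tau_\ell - r) Y_\ell} e^{i\tau_{\ell+1} Y_{\ell+1}} \cdots e^{i\tau_k Y_k} \ph^{\otimes N} = T^{\otimes N} \ph^{\otimes N} .
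\end{align*}
Here we used $e^{i d\Gamma(A)} = (e^{iA})^{\otimes N}$. The one-particle unitaries $S$ and $T$ are the corresponding products, with $X_j$ replaced by $\wt O_{j,t} / \sqrt N$ and $Y_j$ by $G_j / \sqrt N$. Therefore
\[ \sqrt N \, \| S - 1 \| \leq C |\tau| \, , \qquad \sqrt N \, \| T - 1 \| \leq b \, . \]
For any one-particle unitary $U$ and any unit vector $\psi \in \Ls$, we have $\| q_s^{(1)} U^{\otimes N} \psi \| = \| q_s^{(1)} U^{(1)} \psi \| \leq \| q_s^{(1)} \psi \| + \| U - 1 \|$. By (\ref{eq:norm}), this implies
\[ \| U^{\otimes N} \psi \|_s \leq \| \psi \|_s + \sqrt N \, \| U - 1 \| \, . \]
Together with (\ref{eq:number}) and $\| \ph^{\otimes N} \|_0 = 1$, we obtain
\[ \| \xi_{\ell,r} \|_0 \leq e^{K|t|} \big( e^{K|t|} + C |\tau| \big) \, , \qquad \| \eta_{\ell,r} \|_0 \leq 1 + b \, . \]
By (\ref{eq:XY}), the modulus of (\ref{eq:duh}) is thus at most $C e^{K|t|} N^{-1/2} (|\tau| + |\tau|^3)$.

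\medskip

{\it Step 2: independent particles.} The remaining expectation factorizes:
\[ \E_{\ph^{\otimes N}} \, e^{i\tau_1 Y_1} \cdots e^{i\tau_k Y_k} = \chi(N^{-1/2})^N , \qquad \chi(\lambda) = \langle \ph, e^{i\lambda \tau_1 G_1} \cdots e^{i\lambda \tau_k G_k} \ph \rangle \, . \]
Since $G_j \ph = q_0 g_{j,t}$, we have $\langle \ph, G_j \ph \rangle = 0$, and $\langle G_i \ph, G_j \ph \rangle = \Sigma_{ij}(t)$ for $i \leq j$ by (\ref{eq:Sigma}). Hence
\[ \chi(0) = 1 \, , \qquad \chi'(0) = 0 \, , \qquad \chi''(0) = -Q \, , \qquad \sup_{\lambda \in \R} |\chi'''(\lambda)| \leq b^3 . \]
Moreover $|Q| \leq b^2$ and $\Re Q = \| \sum_j \tau_j G_j \ph \|^2 \geq 0$, which shows that $\Re \Sigma(t) \geq 0$. The numbers $\chi(N^{-1/2})$ and $e^{-Q/(2N)}$ both lie in the closed unit disc. Comparing each of them with $1 - Q/(2N)$ by Taylor's formula, we find
\[ \big| \chi(N^{-1/2})^N - e^{-Q/2} \big| \leq N \big| \chi(N^{-1/2}) - e^{-Q/(2N)} \big| \leq \frac{b^3}{6 \sqrt N} + \frac{b^4}{8N} \, . \]
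If $b \leq \sqrt N$, the left side is therefore at most $2 b^3 / \sqrt N$. The same is true if $b > \sqrt N$, because the left side never exceeds $2$. With Step 1, this proves (\ref{eq:char}).

\medskip

{\it Step 3: Fourier transform.} Suppose that $\Sigma = \Sigma(t)$ has positive definite real part. Then $\Sigma$ is invertible and $\Re \Sigma^{-1} = \Sigma^{-1} (\Re \Sigma) (\Sigma^{-1})^* > 0$. So the Gaussian density in (\ref{eq:main}) is integrable, and its integral against $e^{i\tau \cdot x}$ is $e^{-Q/2}$, by analytic continuation from the case of real $\Sigma$. We multiply the difference in (\ref{eq:char}) by $\widehat f_1(\tau_1) \cdots \widehat f_k(\tau_k)$ and integrate over $\tau$. By the spectral theorem and Fubini's theorem, the result is the difference in (\ref{eq:main}). Since $|\tau| + |\tau|^3 \leq C \prod_j (1 + |\tau_j|^3)$, the theorem follows. \qed

\appendix

\section{Identification of $g_{j,t}$}\label{app}

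This appendix justifies Remark ii). It is not used in the proof of Theorem \ref{thm:main}.

We first recall the definitions in \cite[Section 2]{BSS}. On the bosonic Fock space over $L^2(\R^3)$, with vacuum $\Omega$, let $\phi(f) = a^*(f) + a(f)$, $\cK = d\Gamma(-\Delta)$, $\cM = d\Gamma(1)$ and
\[ \cQ_s = d\Gamma(E_s) + \frac12 \int dx \, dy \, \big( \kappa_s(x,y) \, a_x^* a_y^* + \ol{\kappa_s(x,y)} \, a_x a_y \big) \, , \]
where $E_s f = \Phi_s f + (V * (\ol\ph_s f)) \ph_s$ and $\kappa_s(x,y) = V(x-y) \ph_s(x) \ph_s(y)$. By (\ref{eq:V}), the norms $\| E_s \|$ and $\| \kappa_s \|_{L^2}$ are bounded uniformly in $s$. The limiting fluctuation dynamics $\cU_\infty(s;0)$ is the unitary propagator of $\cK + \cQ_s$: for $\xi \in \cD = \cD(\cK + \cM)$, the vector $\xi_s = \cU_\infty(s;0) \xi$ solves $i\partial_s \xi_s = (\cK + \cQ_s) \xi_s$ in the strong sense, with $\xi_s \in \cD$. By the definition of the blocks $U(t;0)$ and $V(t;0)$, the vector $g = U(t;0) f + \ol{V(t;0) f}$ satisfies
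\begin{equation}\label{eq:bog}
\cU_\infty^*(t;0) \, \phi(f) \, \cU_\infty(t;0) = \phi(g) \, .
\end{equation}

\begin{lem}
In the setting of \cite{BSS}, let $f \in H^1(\R^3)$, let $g$ satisfy (\ref{eq:bog}), and let $u$ be the solution of (\ref{eq:lin}) with $u_t = f$. Then $g = u_0$.
\end{lem}

\begin{proof}
The canonical commutation relations give, as forms on $\cD(\cM)$,
\begin{equation}\label{eq:ccr}
i [\cQ_s, \phi(u_s)] = \phi \big( i E_s u_s - i (V * (\ph_s \ol u_s)) \ph_s \big) = -\phi(v_s) \, , \qquad v_s = -i \Phi_s u_s + m_s(u_s) \ph_s \, .
\end{equation}
Let $\xi \in \cD$. Only the terms with $\kappa_s$ fail to commute with $\cM_n = \min(\cM, n)$, and $\pm i [\cQ_s, \cM_n] \leq C (\cM_n + 1)$ uniformly in $n$. By Gronwall's lemma and monotone convergence, $\| \cM^{1/2} \xi_s \|$ is locally bounded in $s$.

Set $\wt\xi_s = e^{is\cK} \xi_s$ and $\wt u_s = e^{-is\Delta} u_s$. Both are differentiable in norm, with derivatives $-i e^{is\cK} \cQ_s \xi_s$ and $e^{-is\Delta} v_s$. The vector $\phi(\wt u_s) \wt\xi_s$ is locally bounded, and hence weakly continuous. So the product rule applies to $\langle \wt\xi_s, \phi(\wt u_s) \wt\xi_s \rangle = \langle \xi_s, \phi(u_s) \xi_s \rangle$, and (\ref{eq:ccr}) gives
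\[ \frac{d}{ds} \langle \xi_s, \phi(u_s) \xi_s \rangle = \big\langle \xi_s, \big( i [\cQ_s, \phi(u_s)] + \phi(v_s) \big) \xi_s \big\rangle = 0 \, . \]
Comparing $s=t$ with $s=0$, we find $\langle \xi, \phi(g - u_0) \xi \rangle = 0$. For $\xi = \Omega + a^*(z) \Omega$, this says that $\Re \langle z, g - u_0 \rangle = 0$ for all $z \in H^2(\R^3)$. Hence $g = u_0$.
\end{proof}

\end{document}
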